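# A short proof of the Kramkov–Sîrbu duality theorem for backward martingale transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kramkov and Sîrbu proved that backward martingale transport in a pseudo-Euclidean space is dual to the minimization of expected Fitzpatrick functions, and they characterized the optimizers. We give a short, self-contained proof of the full theorem. For a finitely supported terminal law, a supporting hyperplane produces a polytope lying above the quadratic form. We place tangent planes below this polytope one at a time, and their points of tangency determine the optimal maximal monotone set. A weak limit gives the general case. The construction needs only a finite first moment.

## 1. The theorem

Let $S$ be a symmetric invertible $d\times d$ matrix with $m\in\{0,\dots,d\}$ positive eigenvalues. Write $S(x,y)=\langle x,Sy\rangle$ and $q(x)=\frac12S(x,x)$. The affine function tangent to $q$ at $z$ is

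$$
\ell_z(y)=S(z,y)-q(z)=q(y)-q(y-z). \tag{1}
$$

A set $G\subset\mathbb R^d$ is *$S$-monotone* if $q(x-z)\ge0$ for all $x,z\in G$. Let $\mathfrak M$ be the family of $S$-monotone sets that are maximal under inclusion. For $G\in\mathfrak M$, the Fitzpatrick function and the projection on $G$ are

$$
\psi_G(y)=\sup_{z\in G}\ell_z(y),\qquad
P_G(y)=\operatorname*{arg\,min}_{z\in G}q(y-z).
$$

For $x\in G$, put $P_G^{-1}(x)=\{y:x\in P_G(y)\}$ and

$$
Q_G(x)=\Big\{y\in P_G^{-1}(x):\ x+\tfrac1k(x-y)\in P_G^{-1}(x)\text{ for some integer }k\ge1\Big\}.
$$

Let $\nu$ be a Borel probability measure on $\mathbb R^d$ with finite first moment. Denote by $\Gamma(\nu)$ the set of laws of integrable pairs $(X,Y)$ with $Y\sim\nu$ and $\mathbb E[Y\mid X]=X$. If $\nu$ has finite second moment, then so does every $\gamma\in\Gamma(\nu)$, by Jensen's inequality.

**Theorem 1** (Kramkov–Sîrbu [KS, Theorem 2.5]). *Let $\nu$ have finite second moment. Then*

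$$
\max_{\gamma\in\Gamma(\nu)}\frac12\int S(x,y)\,d\gamma
=\min_{G\in\mathfrak M}\int\psi_G\,d\nu, \tag{2}
$$

*and both extrema are attained. For any $\gamma\in\Gamma(\nu)$ and $G\in\mathfrak M$, the following are equivalent:*

- **(a)** *$\gamma$ and $G$ are both optimal in (2).*
- **(b)** *$x\in P_G(y)$ for every $(x,y)\in\operatorname{supp}\gamma$.*
- **(c)** *$x\in G$ and $y\in Q_G(x)$, $\gamma$-almost surely.*

We deduce Theorem 1 from the following statement, which holds even when the objective in (2) is undefined.

**Theorem 2.** *If $\nu$ has finite first moment, then there are $\gamma\in\Gamma(\nu)$ and $G\in\mathfrak M$ satisfying* (b).

## 2. Previous work and what is new

**Previous results.** In the plane, the dual problem goes back to Rochet and Vila [RV]. Kramkov and Xu [KX] proved the duality for $d=2$, $m=1$, by a planar argument with non-crossing hyperbolas.

There are related results in Bayesian persuasion. For compactly supported laws, Dworczak and Kolotilin [DK] obtain a dual problem over convex majorants of the objective. For laws with a density and under stronger integrability assumptions, Malamud and Schrimpf [MS] describe optimal policies as projections on monotone sets.

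To our knowledge, the only previous proof of the full Theorem 1 is that of [KS]. It has four main parts.

1. The set $\Gamma(\nu)$ is compact in the Wasserstein metric $W_2$, so an optimal plan exists.
2. A perturbation of this plan gives a first-order condition. A $W_2$-density theorem from [KX] extends the condition to measures carried by the support of the plan.
3. Every closed convex majorant of $q$ dominates a minimal one, and the Fenchel conjugate of a minimal one, composed with $S$, again majorizes $q$.
4. Moreau's decomposition shows that the contact set of such a function with $q$ is maximal $S$-monotone.

Parts 3 and 4 are in [KS, Appendix A]. For classical monotone operators, the corresponding results are due to Martínez-Legaz and Svaiter [MLS] and to Burachik and Svaiter [BS].

**What is new.** We construct a pair satisfying (b) directly and deduce optimality afterwards.

- Parts 1 and 2 are replaced by one finite-dimensional supporting hyperplane and an ordinary weak limit. No plan is perturbed, and neither the Wasserstein metric nor the density theorem is used.
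- Parts 3 and 4 are replaced by Lemma 4, whose proof repeatedly minimizes a quadratic function over a polytope. It uses no minimal majorants, Fenchel conjugates or Moreau decomposition. The resulting set is a graph over all of $\mathbb R^m$, so its maximality is immediate.
- Theorem 2 needs only a first moment, whereas [KS] and [KX] assume a second moment. We have not seen this extension elsewhere.

**Borrowed ideas.** The concave envelope in Section 5 is the concavification of [AM] and [KG], and its supporting hyperplane is the price function of [DK]. Passing a support condition from discrete measures to a weak limit is McCann's method for Brenier's theorem [Mc].

The statement of Lemma 4 is essentially a special case of [KS, Theorem A.3]. Our proof alternates two elementary steps: a variant of the one-point extension step in Kirszbraun's theorem [Ki], and a homogeneity observation that also occurs in [KS, Appendix A]. The arguments for weak duality and for (b)⇒(c) follow [KX] and [KS]. All of these steps are proved below.

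**Tools.** We use conditional distributions, Jensen's inequality, basic facts on weak convergence including Prokhorov's theorem, and the Arzelà–Ascoli theorem. We also use three facts of finite-dimensional convexity [Ro, Theorems 17.2, 23.4 and 11.3].

- **(C1)** The convex hull of a compact set is compact.
- **(C2)** A finite concave function on a convex set has, at each relative interior point, an affine majorant that agrees with it at that point.
- **(C3)** If $x$ is not in the relative interior of a nonempty convex set $D$, then for some linear functional $f$, the function $y\mapsto f(y-x)$ is nonnegative and not identically zero on $D$.

## 3. Weak duality

Both theorems are invariant under invertible linear changes of coordinates. We may therefore assume that $\mathbb R^d=\mathbb R^m\times\mathbb R^{d-m}$, where either factor may be $\{0\}$, and that

$$
q(a,b)=\tfrac12|a|^2-\tfrac12|b|^2 .
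$$

By a *Lipschitz graph* we mean the graph of a $1$-Lipschitz map $g:\mathbb R^m\to\mathbb R^{d-m}$. Every Lipschitz graph belongs to $\mathfrak M$. It is clearly $S$-monotone, and it is maximal because $q\big((u,v)-(u,g(u))\big)\ge0$ forces $v=g(u)$.

Now let $G\in\mathfrak M$ be arbitrary. By maximality, $G$ is nonempty and closed. By (1),

$$
\psi_G(x)-q(x)=-\inf_{z\in G}q(x-z).
$$

This is zero on $G$ by monotonicity and positive off $G$ by maximality. Thus

$$
\psi_G\ge q,\quad\text{with equality exactly on }G. \tag{3}
$$

Again by (1), the set

$$
R_G:=\{(x,y):x\in P_G(y)\}
=\{(x,y):x\in G,\ \ell_z(y)\le\ell_x(y)\text{ for all }z\in G\} \tag{4}
$$

is closed, and its sections $P_G^{-1}(x)$ are closed and convex. In particular, (b) is equivalent to $\gamma(R_G)=1$.

**Lemma 3.** *Let $\nu$ have finite second moment, $\gamma\in\Gamma(\nu)$ and $G\in\mathfrak M$. Then*

$$
\frac12\int S(x,y)\,d\gamma\le\int\psi_G\,d\nu,
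$$

*with equality if and only if* (b) *holds.*

*Proof.* The martingale property gives

$$
\frac12\int S(x,y)\,d\gamma=\int q(x)\,d\gamma=\int\ell_x(y)\,d\gamma. \tag{5}
$$

Since $\psi_G$ is a supremum of affine functions, Jensen's inequality and (3) give

$$
\int q(x)\,d\gamma\le\int\psi_G(x)\,d\gamma\le\int\psi_G(y)\,d\gamma .
$$

This is the asserted inequality.

If equality holds, then $x\in G$ almost surely, by (3). Hence $\psi_G(y)-\ell_x(y)\ge0$ almost surely. This difference has integral zero by (5), so $\gamma(R_G)=1$.

Conversely, $\psi_G(y)=\ell_x(y)$ on $R_G$, so (b) and (5) give equality. ∎

## 4. Tangent planes below a polytope

Let $E=\{(y,t)\in\mathbb R^d\times\mathbb R:t\ge q(y)\}$ be the epigraph of $q$. A *polytope* is the convex hull of a nonempty finite set.

**Lemma 4.** *For every polytope $C\subset E$ there is a Lipschitz graph $G$ such that $\psi_G(y)\le t$ for all $(y,t)\in C$.*

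*Proof.* We first show that for each $u\in\mathbb R^m$ there is a point $z=(u,v)$ such that

- **(i)** $\ell_z(y)\le t$ for all $(y,t)\in C$;
- **(ii)** the convex hull of $C$ and the point $(z,q(z))$ is still contained in $E$.

Write $y=(a,b)$ and consider

$$
F(y,t)=t-q(y)+\tfrac12|a-u|^2 ,
$$

which is nonnegative on $E$. Let $w^*=(a^*,v,t^*)$ minimize $F$ over $C$. Put $z=(u,v)$ and $L(y,t)=t-\ell_z(y)$. The function $L$ is affine, and (1) gives

$$
L(y,t)=t-q(y)+q(y-z)=F(y,t)-\tfrac12|b-v|^2. \tag{6}
$$

For $w=(y,t)\in C$ and $0<\lambda\le1$, minimality of $w^*$ yields

$$
0\le F\big(w^*+\lambda(w-w^*)\big)-F(w^*)
=\lambda\big(L(w)-L(w^*)\big)+\tfrac12\lambda^2|b-v|^2 .
$$

Divide by $\lambda$ and let $\lambda\downarrow0$. We get $L(w)\ge L(w^*)=F(w^*)\ge0$, which is (i).

Every point of the convex hull in (ii) has the form $(y',t')=\lambda(y,t)+(1-\lambda)(z,q(z))$, with $(y,t)\in C$ and $0\le\lambda\le1$. The function $L$ vanishes at $(z,q(z))$. Using (i), and then (6) with $t\ge q(y)$, we obtain

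$$
L(y',t')=\lambda L(y,t)\ge\lambda^2L(y,t)\ge\lambda^2q(y-z)=q(y'-z).
$$

By (6), this says that $t'\ge q(y')$, which proves (ii).

Now take a dense sequence $(u_k)_{k\ge1}$ in $\mathbb R^m$ and set $C_0=C$. Apply the construction to $C_{k-1}$ and $u_k$ to obtain $z_k=(u_k,v_k)$. Let $C_k$ be the convex hull of $C_{k-1}$ and $(z_k,q(z_k))$. By (ii), $C_k$ is a polytope in $E$, so the construction continues.

For $j<k$, the point $(z_j,q(z_j))$ lies in $C_{k-1}$. Therefore (1) and (i) give

$$
q(z_j-z_k)=q(z_j)-\ell_{z_k}(z_j)\ge0,
$$

that is, $|v_j-v_k|\le|u_j-u_k|$. So $u_k\mapsto v_k$ extends by continuity to a $1$-Lipschitz map on $\mathbb R^m$, and the points $z_k$ are dense in its graph $G$. Since $C\subset C_{k-1}$ for every $k$, (i) gives $\psi_G(y)=\sup_k\ell_{z_k}(y)\le t$ for all $(y,t)\in C$. ∎

## 5. Proof of Theorem 2

We show that $G$ can be taken to be a Lipschitz graph.

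**Step 1: finite support.** Let $\nu=\sum_{i=1}^Np_i\delta_{y_i}$ with all $p_i>0$. Let $\Delta$ be the simplex of probability vectors in $\mathbb R^N$, and put $\bar y(\pi)=\sum_i\pi_iy_i$ for $\pi\in\Delta$. By (C1), the set

$$
K=\operatorname{conv}\big\{\big(\pi,q(\bar y(\pi))\big):\pi\in\Delta\big\}
$$

is compact. Hence $V(\pi)=\max\{s:(\pi,s)\in K\}$ is a finite concave function on $\Delta$.

The point $p$ is in the relative interior of $\Delta$, and every affine function on $\Delta$ has the form $\pi\mapsto\sum_i\pi_it_i$. So (C2) gives numbers $t_1,\dots,t_N$ with

$$
\sum_i\pi_it_i\ge V(\pi)\ge q(\bar y(\pi))\quad(\pi\in\Delta),
\qquad \sum_ip_it_i=V(p).
$$

The inequalities show that the convex hull of the points $(y_i,t_i)$ lies in $E$. Lemma 4 gives a Lipschitz graph $G$ with $\psi_G(y_i)\le t_i$ for all $i$. Consequently $\int\psi_G\,d\nu\le V(p)$.

Since $(p,V(p))\in K$, it is a finite convex combination

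$$
(p,V(p))=\sum_j\alpha_j\big(\pi^j,q(x_j)\big),\qquad x_j=\bar y(\pi^j).
$$

Define $\gamma=\sum_{j,i}\alpha_j\pi^j_i\,\delta_{(x_j,y_i)}$. Its $y$-marginal is $\nu$. It has the martingale property because $\sum_i\pi_i^j(y_i-x_j)=0$ for each $j$. By (5),

$$
\frac12\int S(x,y)\,d\gamma=\sum_j\alpha_jq(x_j)=V(p)\ge\int\psi_G\,d\nu .
$$

Thus equality holds in Lemma 3, and $(\gamma,G)$ satisfies (b).

**Step 2: passage to the limit.** Let $Y\sim\nu$ be integrable. Choose finitely valued random vectors $Y_n\to Y$ with $|Y_n|\le|Y|$. Step 1, applied to the law of $Y_n$, gives a plan $\gamma_n$ and a $1$-Lipschitz map $g_n$ such that $\gamma_n$ and the graph of $g_n$ satisfy (b).

The sequence $(\gamma_n)$ is tight, because

$$
\int|x|\,d\gamma_n\le\int|y|\,d\gamma_n\le\mathbb E|Y|. \tag{7}
$$

For $x=(u,g_n(u))$ we have $|g_n(0)|\le|g_n(u)|+|u|\le2|x|$. Integrating against $\gamma_n$ gives $|g_n(0)|\le2\,\mathbb E|Y|$. By the theorems of Prokhorov and Arzelà–Ascoli, we may pass to a subsequence along which $\gamma_n\to\gamma$ weakly and $g_n\to g$ locally uniformly. The graph $G$ of $g$ is a Lipschitz graph.

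The measure $\gamma$ has $y$-marginal $\nu$, and it has finite first moment by (7) and Fatou's lemma. Let $h$ be continuous with compact support. The continuous function $h(x)(y-x)$ is bounded in norm by a multiple of $1+|y|$. Since $|Y_n|\le|Y|$, it is uniformly integrable under the measures $\gamma_n$. Therefore

$$
\int h(x)(y-x)\,d\gamma=\lim_n\int h(x)(y-x)\,d\gamma_n=0 ,
$$

and so $\gamma\in\Gamma(\nu)$.

Finally, let $(x,y)\in\operatorname{supp}\gamma$. Every open neighborhood $O$ of this point satisfies $\liminf_n\gamma_n(O)\ge\gamma(O)>0$. Hence there are points $(x_n,y_n)\in\operatorname{supp}\gamma_n$ converging to $(x,y)$. By (b) and (4), $x_n$ lies on the graph of $g_n$, and

$$
\ell_{(u,g_n(u))}(y_n)\le\ell_{x_n}(y_n)\qquad\text{for all }u\in\mathbb R^m .
$$

Letting $n\to\infty$ gives $x\in G$ and $\ell_z(y)\le\ell_x(y)$ for all $z\in G$. By (4), this is (b). ∎

## 6. Proof of Theorem 1

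**Duality and (a)⇔(b).** The pair given by Theorem 2 attains equality in Lemma 3. The inequality in that lemma holds for all pairs, so both extrema in (2) are attained and they are equal. Consequently, an arbitrary pair $(\gamma,G)$ is optimal exactly when it attains equality in Lemma 3, that is, exactly when (b) holds.

**(c)⇒(b).** The set of pairs described in (c) is

$$
\bigcup_{k\ge1}\Big\{(x,y)\in R_G:\ \big(x,\,x+\tfrac1k(x-y)\big)\in R_G\Big\}.
$$

It is a Borel subset of $R_G$. So (c) implies $\gamma(R_G)=1$, which is (b).

**(b)⇒(c).** For almost every $x$, we have $x\in G$, and the conditional law $\kappa$ of $y$ given $x$ has mean $x$ and is carried by the closed convex set $P_G^{-1}(x)$. Fix such an $x$ and put

$$
D=\operatorname{conv}(\operatorname{supp}\kappa)\subset P_G^{-1}(x).
$$

Suppose that $x$ is not in the relative interior of $D$, and take $f$ from (C3). Then $f(y-x)$ is nonnegative on $\operatorname{supp}\kappa$ and positive at some point of it. Hence $\int f(y-x)\,\kappa(dy)>0$, which contradicts the fact that $\kappa$ has mean $x$.

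So $x$ is in the relative interior of $D$. For each $y\in D$, it follows that $x+\frac1k(x-y)\in D$ for large $k$. Thus $D\subset Q_G(x)$ and $\kappa(Q_G(x))=1$. Integrating over $x$ gives (c). ∎

## References

[AM] R. J. Aumann and M. Maschler, *Repeated Games with Incomplete Information*, MIT Press, 1995.

[BS] R. S. Burachik and B. F. Svaiter, Maximal monotonicity, conjugation and the duality product, *Proc. Amer. Math. Soc.* 131 (2003), 2379–2383.

[DK] P. Dworczak and A. Kolotilin, The persuasion duality, *Theoretical Economics* 19 (2024), 1701–1755.

[KG] E. Kamenica and M. Gentzkow, Bayesian persuasion, *Amer. Econ. Rev.* 101 (2011), 2590–2615.

[Ki] M. D. Kirszbraun, Über die zusammenziehende und Lipschitzsche Transformationen, *Fund. Math.* 22 (1934), 77–108.

[KS] D. Kramkov and M. Sîrbu, Backward martingale transport and Fitzpatrick functions in pseudo-Euclidean spaces, *Ann. Appl. Probab.* 34 (2024), 1571–1599; arXiv:2209.04664.

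[KX] D. Kramkov and Y. Xu, An optimal transport problem with backward martingale constraints motivated by insider trading, *Ann. Appl. Probab.* 32 (2022), 294–326.

[Mc] R. J. McCann, Existence and uniqueness of monotone measure-preserving maps, *Duke Math. J.* 80 (1995), 309–323.

[MLS] J.-E. Martínez-Legaz and B. F. Svaiter, Minimal convex functions bounded below by the duality product, *Proc. Amer. Math. Soc.* 136 (2008), 873–878.

[MS] S. Malamud and A. Schrimpf, Persuasion by dimension reduction, arXiv:2110.08884.

[Ro] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[RV] J.-C. Rochet and J.-L. Vila, Insider trading without normality, *Rev. Econ. Stud.* 61 (1994), 131–152.
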